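\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\PP}{\mathbb{P}}

\title{The size-Ramsey number of clique subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the least number of edges in a graph which contains a monochromatic subdivision of $K_t$ in every $2$-colouring of its edges is $\Theta(t^{7/3})$. For any fixed number $q\ge 3$ of colours, we show that the answer is instead $t^{5/2+o(1)}$. Earlier results place these numbers only between $\Omega(t^2)$ and $O(t^3)$. Our bounds also hold when $K_t$ is replaced by any $t$-vertex graph with positive edge density.
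\end{abstract}

\section{Introduction}
An \emph{$H$-subdivision} is formed from a graph $H$ by replacing its edges with paths whose interiors are new and pairwise disjoint. The conditions which force a large clique subdivision have been studied since the 1960s. Confirming a conjecture of Mader and of Erd\H{o}s and Hajnal, Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS2} proved that average degree $O(t^2)$ forces a $K_t$-subdivision. The corresponding Ramsey problem goes back to Erd\H{o}s and Hajnal~\cite{EH} in 1964. By the result just quoted, every $2$-edge-coloured complete graph with $Ct^2$ vertices has a monochromatic $K_t$-subdivision if $C$ is large, and a random colouring shows that $\Omega(t^2)$ vertices are needed (see~\cite{EF}).

In 1978, Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} proposed measuring a Ramsey graph by its number of edges. The \emph{size-Ramsey number} of $H$ is the least number of edges in a graph which has a monochromatic copy of $H$ in every $2$-edge-colouring. Beck~\cite{Beck1} showed that this is linear for paths, while R\"odl and Szemer\'edi~\cite{RS} showed that it can be superlinear for graphs with maximum degree $3$.

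Subdivisions have received particular attention here. Pak~\cite{Pak} conjectured that subdividing each edge of a bounded degree graph at least logarithmically many times gives a graph with linear size-Ramsey number, and this was proved by Dragani\'c, Krivelevich and Nenadov~\cite{DKN}. Short subdivisions of bounded degree graphs were studied in~\cite{DKN2,KRR}. For recent work on host graphs which force monochromatic subdivisions, see Collado and Mubayi~\cite{CM}.

We consider the size version of the problem of Erd\H{o}s and Hajnal. For a graph $H$ and an integer $q\ge2$, let
\[
\hat r_q(TH)=\min\{e(G):\text{every $q$-edge-colouring of $G$ has a monochromatic $H$-subdivision}\}.
\]
Trivially, $\hat r_q(TK_t)\ge\binom t2$, and complete graphs give $\hat r_q(TK_t)=O_q(t^4)$. Liu and Montgomery~\cite{LM} proved that average degree $O(t)$ forces a $K_t$-subdivision in a $C_4$-free graph. Applied to the largest colour class in the incidence graph of a projective plane, this gives $\hat r_q(TK_t)=O_q(t^3)$. We know of no better bounds, nor of earlier work devoted to this quantity. We will determine its exponent for every $q$, and its order of magnitude for $q=2$.

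\begin{theorem}\label{main}
For each $\ep>0$ and integer $q\ge 3$ there are $c,C>0$ such that the following holds for all sufficiently large $t$. If $H=K_t$, or more generally if $H$ has $t$ vertices and at least $\ep t^2$ edges, then
\[
ct^{7/3}\le \hat r_2(TH)\le Ct^{7/3}
\qquad\text{and}\qquad
ct^{5/2}\le \hat r_q(TH)\le t^{5/2}e^{C\sqrt{\log t}}.
\]
\end{theorem}

\noindent Thus a third colour increases the exponent, but further colours do not. For $q\ge3$ our bounds differ by a factor $e^{O(\sqrt{\log t})}$, which we have not been able to remove.

It matters in Theorem~\ref{main} that the subdivision may depend on the colouring. For example, suppose that we require each edge of $K_t$ to become a path with length at least~$3$. Colour an edge of the host graph red if it meets a vertex with degree at least $t-1$, and blue otherwise. There is no blue $K_t$-subdivision, and each path in a red one has an internal vertex with degree at least $t-1$. The host graph therefore needs $\Omega(t^3)$ edges.

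Section~\ref{sec-prelim} collects our tools, reduces Theorem~\ref{main} to three lemmas and sketches their proofs.

\medskip
\noindent\textbf{Notation:} We write $|G|$, $e(G)$, $d(G)$ and $\delta(G)$ for the number of vertices, number of edges, average degree and minimum degree of $G$. For a vertex set $X$, $N_G(X)$ is the set of vertices outside $X$ with a neighbour in $X$. The vertices of an $H$-subdivision which come from $H$ are its \emph{core} vertices. Logarithms are natural, and asymptotic notation refers to $t\to\infty$ with all constants fixed.

\section{Preliminaries}\label{sec-prelim}

\subsection{Graph expansion}
We use the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS1,KS2}.

\begin{defn}
A graph $G$ is a \emph{$(\xi,k)$-expander} if $|N_G(X)|\ge \xi|X|/\log^2(15|X|/k)$ whenever $X\subseteq V(G)$ and $k/2\le|X|\le|G|/2$.
\end{defn}

The next two results are from~\cite{KS1,KS2}. They are special cases of the versions stated in~\cite[Section~2.1]{LM}.

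\begin{theorem}\label{expander}
There is an absolute constant $0<\xi<1$ such that, for every $k>0$, every graph $G$ has a subgraph $H$ which is a $(\xi,k)$-expander with $\delta(H)\ge d(G)/4$.
\end{theorem}

\begin{lemma}\label{diameter}
Let $H$ be a $(\xi,k)$-expander, and let $X,Y\subseteq V(H)$ each have size at least $k$. If $W\subseteq V(H)\setminus(X\cup Y)$ and $|W|\le \xi k/30$, then $H-W$ has a path from $X$ to $Y$ with length at most $(2/\xi)\log^3(15|H|/k)$.
\end{lemma}

\subsection{Matchings, independent sets and concentration}
We will twice use the following consequence of Hall's theorem. If each of a collection of lists has at least $g>0$ elements, and each element is in at most $g$ lists, then the lists have distinct representatives. To find disjoint paths, we use a theorem of Haxell~\cite{Hax}.

\begin{theorem}\label{haxell}
Let $\mathcal P_1,\dots,\mathcal P_n$ be families of non-empty sets with size at most $\ell$. Suppose that, for each non-empty $I\subseteq[n]$, no set with size at most $(2\ell-1)(|I|-1)$ meets every member of $\bigcup_{i\in I}\mathcal P_i$. Then there are pairwise disjoint sets $P_i\in\mathcal P_i$, $i\in[n]$.
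\end{theorem}

The following bound comes from the method of Kleitman and Winston~\cite{KW}. In this form it is due to Kohayakawa, Lee, R\"odl and Samotij (see~\cite[Lemma~1]{Sam}).

\begin{lemma}\label{kw}
Let $F$ be an $n$-vertex graph, let $0\le\sigma\le1$, and let $a$ and $R$ be positive integers with $R\ge e^{-\sigma a}n$. Suppose that $e(F[X])\ge\sigma\binom{|X|}2$ whenever $|X|\ge R$. Then, for each $k\ge a$, $F$ has at most $\binom na\binom R{k-a}$ independent sets with size $k$.
\end{lemma}

By \emph{Chernoff's bound} we mean the following (see~\cite[Chapter~2]{JLR}). If $X$ is binomial or hypergeometric with mean $\mu$, and $\mu'\ge\mu$, then $\PP(X\le\mu/2)\le e^{-\mu/8}$ and $\PP(X\ge2\mu')\le e^{-\mu'/3}$.

\subsection{Division of the proof of Theorem~\ref{main} into lemmas}
Both lower bounds come from one colouring, given by the first of our three main lemmas.

\begin{lemma}\label{lower}
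Let $0<\ep\le1$, let $(r,\theta)$ be $(1,1/3)$ or $(2,1/2)$, and let $t$ be sufficiently large. If $H$ has $t$ vertices and at least $\ep t^2$ edges, then every graph $G$ with $e(G)\le \ep^3t^{2+\theta}/32$ has an $(r+1)$-edge-colouring with no monochromatic $H$-subdivision.
\end{lemma}

The second lemma supplies a host graph for two colours.

\begin{lemma}\label{two}
For large $t$, there is a graph with $O(t^{7/3})$ edges which has a monochromatic $K_t$-subdivision in every $2$-edge-colouring.
\end{lemma}

For more colours, we will find the subdivision in the largest colour class.

\begin{lemma}\label{many}
For each $0<\delta\le1$ there is some $C$ such that, for large $t$, there is a non-empty bipartite graph $G$ with at most $t^{5/2}e^{C\sqrt{\log t}}$ edges in which every subgraph with at least $\delta e(G)$ edges contains a $K_t$-subdivision.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
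We may assume that $\ep\le1/4$, so that $K_t$ has at least $\ep t^2$ edges. Lemma~\ref{lower} gives the lower bounds, as $\hat r_q(TH)\ge\hat r_3(TH)$. Every $K_t$-subdivision contains an $H$-subdivision, so the upper bounds follow from Lemma~\ref{two} and from Lemma~\ref{many} with $\delta=1/q$.
\end{proof}

These three lemmas are proved in Sections~\ref{sec-lower},~\ref{sec-two} and~\ref{sec-many}, and Section~\ref{sec-conc} contains some open questions.

\subsection{Sketch of constructions}
Consider a host graph with $Dt^2$ edges, and ignore constant factors. The set $A$ of vertices which could be core vertices has size at most $Dt$. A $K_t$-subdivision has about $t^2$ paths, so most of their internal vertices have degree at most $D$. The typical path we use joins two core vertices through one vertex with low degree. A pair which cannot be joined like this is instead joined by a path with length $4$, whose middle vertex has high degree and is called a \emph{relay}. Both exponents arise from comparing the number of these pairs with the number of relays.

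\medskip
\noindent\textbf{i) Lemma~\ref{lower} construction.} We place a random graph $F$ with density $\rho$ on $A$. If $\rho\ll D^{-2}$ then $F$ has no edge in a typical low degree neighbourhood, and if $\rho\ll D^{-1}$ then it is bipartite there. Using one or two colours respectively for the edges between $A$ and the low degree vertices, we can thus force every pair in $F$ to use a relay. There are too few relays when $\rho t^2\gg Dt$, which we can arrange when $D\ll t^{1/3}$ or $D\ll t^{1/2}$ respectively. One more colour takes the remaining edges.

\medskip
\noindent\textbf{ii) Lemma~\ref{two} construction.} We put a random graph on the low degree vertices. In one colour, say blue, it has an expander which links any $t^2$ disjoint pairs from a large set $B'$. If $t$ high degree vertices have large disjoint blue stars into $B'$, then we get a blue subdivision. Otherwise, so few edges into $B'$ are blue that all but $O(t^2/D^2)$ pairs of suitable core vertices have many common red neighbours. When $D=t^{1/3}$, we can afford a relay for each other pair.

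\medskip
\noindent\textbf{iii) Lemma~\ref{many} construction.} We take a random bipartite graph with $D$ slightly above $\sqrt t$. Given a dense subgraph, we look for a large set in which only a $t^{-1/2}$ proportion of the pairs have few common neighbours. In dense graphs, sets of this kind are found by dependent random choice (see~\cite{FS}). Here the relevant neighbourhoods have fewer than $t$ vertices, so we use a density decrement argument based on Lemma~\ref{kw}.

\section{Constructing colourings with no monochromatic subdivision}\label{sec-lower}
In this section, we prove Lemma~\ref{lower}. Colouring edges according to the degrees of their ends is a standard source of lower bounds for size-Ramsey numbers (see Beck~\cite{Beck2}). We combine this with a random graph on the high degree vertices, whose properties are given in Claim~\ref{claim-F}.

\begin{proof}[Proof of Lemma~\ref{lower}]
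Let $\eta=\ep^2/8$, $c=\ep\eta/4$ and $m=ct^{2+\theta}$, so that $e(G)\le m$. Take a subgraph $H'\subseteq H$ with $\delta(H')\ge\ep t$, and let $f=e(H')\ge \ep^2t^2/2=4\eta t^2$. It is enough to avoid a monochromatic $H'$-subdivision. Let
\[
\rho=t^{\theta-1}\qquad\text{and}\qquad \Delta=\frac{2m}{\eta t^2}=\frac{\ep t^\theta}{2}.
\]
Let $A$ be the set of vertices in $G$ with degree at least $\ep t$, and let $X\supseteq A$ be the set of vertices with degree greater than $\Delta$. Then
\begin{equation}\label{sizes}
|A|\le\frac{2m}{\ep t}=\frac{\eta t^{1+\theta}}2<\frac{\rho f}2
\qquad\text{and}\qquad |X|\le\eta t^2.
\end{equation}

\begin{claim}\label{claim-F}
There is a graph $F$ with vertex set $A$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item every injection $V(H')\to A$ maps between $\rho f/2$ and $2\rho f$ edges of $H'$ to edges of $F$, and
\item $F[N_G(x)\cap A]$ is $r$-colourable for all but at most $\eta t^2$ vertices $x\notin X$.
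\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim-F}]
Include each pair from $A$ in $F$ independently with probability $\rho$. There are at most $t^{2t}$ injections, and $\rho f\ge4\eta t^{4/3}$, so (i) holds with probability $1-o(1)$ by Chernoff's bound.

Let $x\notin X$ have degree $d\le\Delta$. If $r=1$, then $x$ is an exception in (ii) with probability at most $\rho d^2/2\le\rho\Delta d/2$. The expected number of exceptions is thus at most $\rho\Delta m=\ep ct^2/2$. If $r=2$, then $\rho\Delta=\ep/2\le1/2$, and $x$ can be an exception only if $F[N_G(x)\cap A]$ has a cycle. This has probability at most
\[
\sum_{j\ge3}(\rho d)^j\le2(\rho d)^3\le2(\rho\Delta)^2\rho d,
\]
so the expected number of exceptions is at most $4(\rho\Delta)^2\rho m=\ep^2ct^2$. In both cases the expectation is at most $\eta t^2/4$. By Markov's inequality, (ii) holds with probability at least $3/4$.
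\end{proof}

Let $Z$ consist of $X$ and the exceptions in (ii), so that $|Z|\le2\eta t^2\le f/2$. Colour $G$ as follows.
\begin{enumerate}[label=\textbf{C\arabic*}]
\item For each $x\notin Z$, fix a proper colouring $\chi_x$ of $F[N_G(x)\cap A]$ with colours $1,\dots,r$. Give each edge $xu$ with $u\in A$ the colour $\chi_x(u)$.\label{C1}
\item Give colour $1$ to each edge of $G[A]$ which is not in $F$.\label{C2}
\item Give colour $r+1$ to every other edge.
\end{enumerate}
Suppose there is a monochromatic $H'$-subdivision. Its core vertices lie in $A$.

Assume first that its colour is at most $r$, so that each of its edges meets $A$. Consider one of its paths whose ends $u$ and $v$ are adjacent in $F$. If this path has no internal vertex in $A$, then it is either the edge $uv$ or a path $uxv$ with $x\notin Z$. The first has colour $r+1$, and the second is not monochromatic by~\ref{C1}. Hence each such path has an internal vertex in $A$. By (i), we get $|A|\ge\rho f/2$, contradicting~\eqref{sizes}.

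Assume then that its colour is $r+1$. By (i), at least $(1-2\rho)f>f/2$ of its paths have ends which are not adjacent in $F$. By~\ref{C2}, none of these is a single edge. By~\ref{C1}, the second vertex of each is in $Z$. This contradicts $|Z|\le f/2$.
\end{proof}

\section{Constructing subdivisions with two colours}\label{sec-two}
In this section, we prove Lemma~\ref{two}. We first construct the graph on the low degree vertices (see Section~\ref{sec-link}). We then attach the potential core vertices and the relays (see Section~\ref{sec-host}), and find the subdivision (see Section~\ref{sec-find}).

\subsection{Constructing a linked set}\label{sec-link}
The following lemma is close in spirit to the linking results in~\cite{DKN}. As we have only $O(t^2)$ vertices for $t^2$ paths, we need paths with bounded length. The sparsity of the random graph makes small sets expand by a power of $t$, and an expander whose parameter $k$ is linear in the number of vertices then connects the large sets.

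\begin{lemma}\label{link}
There are $\beta,C_0>0$ such that the following holds for each integer $C\ge C_0$ and all large $t$. There is a graph $\Gamma$ with $M=Ct^2$ vertices and at most $t^{1/3}M$ edges such that, in every $2$-edge-colouring of $\Gamma$, there are a colour and a set $B'$ of at least $\beta M$ vertices with the following property. Any collection of at most $t^2$ disjoint pairs from $B'$ can be joined by vertex-disjoint paths in that colour.
\end{lemma}
\begin{proof}
Take $\xi$ from Theorem~\ref{expander}, and let
\[
\alpha=10^{-3},\quad \beta=\xi\alpha/1000,\quad \ell=\lceil(2/\xi)\log^3(30/\alpha)\rceil+44,\quad C_0=2\ell/\beta.
\]
Let $D=t^{1/3}$ and $k=\alpha M/2$. We choose $\Gamma$ so that $DM/4\le e(\Gamma)\le DM$ and the following holds.
\begin{enumerate}[label=$(\ast)$]
\item If $X\neq\emptyset$ and $|Y|\le\min\{\alpha M,t^{1/4}|X|\}$, then some vertex in $X$ has fewer than $D/32$ neighbours in $Y$.\label{sparse}
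\end{enumerate}
The random graph $G(M,D/M)$ has these properties with probability $1-o(1)$. Indeed, if $X$ and $Y$ violate~\ref{sparse}, then at least $j=\lceil D|X|/64\rceil$ of the at most $|X||Y|$ pairs between them are edges. This has probability at most $(e|X||Y|D/(Mj))^j\le(64e\alpha)^j\le2^{-D|X|/64}$, and
\[
\sum_{s\ge1}\Big(M(M+1)^{t^{1/4}}2^{-D/64}\Big)^s=o(1).
\]

In any $2$-edge-colouring of $\Gamma$, some colour has average degree at least $D/4$. By Theorem~\ref{expander}, this colour contains a $(\xi,k)$-expander $H$ with $\delta(H)\ge D/16$. By~\ref{sparse} with $X=Y=V(H)$, we have $|H|>\alpha M$. Put each vertex of $H$ into $B'$ independently with probability $2\beta M/|H|\le1/10$, and let $R=V(H)\setminus B'$. By Chernoff's bound, we can assume that $\beta M\le|B'|\le4\beta M$ and that each vertex of $H$ has at least $D/32$ $H$-neighbours in $R$.

Let $\{a_i,b_i\}$, $i\in[n]$, be disjoint pairs in $B'$, with $n\le t^2$. Let $\mathcal P_i$ be the family of interiors of those $a_i,b_i$-paths in $H$ which have between $1$ and $\ell$ internal vertices, all in $R$. Fix $I\subseteq[n]$ with $|I|=s\ge1$, and $Z\subseteq R$ with $|Z|\le2\ell s$. Note that $|Z|\le\beta M\le k$. By Theorem~\ref{haxell}, it suffices to find a member of $\bigcup_{i\in I}\mathcal P_i$ which avoids $Z$.

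For $X\subseteq V(H)$, let $\Phi(X)$ be the set of vertices in $R\setminus Z$ with an $H$-neighbour in $X$, and let $\Phi^j$ be the $j$th iterate of $\Phi$. By~\ref{sparse}, $|\Phi(X)|\ge\min\{2k,t^{1/4}|X|\}-|Z|$. With $h=\lfloor t^{1/5}\rfloor$, it follows that
\begin{equation}\label{grow}
|\Phi(X)|\ge\min\{k,h|X|\}\quad\text{whenever}\quad|X|\ge\min\{s/2,k/h\}.
\end{equation}

\begin{claim}\label{claim-free}
Every set $X\subseteq B'$ with $|X|\ge s/2$ contains a vertex $v$ with $|\Phi^{22}(\{v\})|\ge k$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim-free}]
As $h^{11}\ge M$, repeated use of~\eqref{grow} gives $|\Phi^{11}(X)|\ge k$. We now use a standard splitting argument. Suppose that $|\Phi^j(X')|\ge k$, and divide $X'$ into at most $h$ parts with size at most $\lceil|X'|/h\rceil$. Some part $X''$ has $|\Phi^j(X'')|\ge k/h$, and so $|\Phi^{j+1}(X'')|\ge k$ by~\eqref{grow}. Starting from $X$ and doing this $11$ times leaves a single vertex.
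\end{proof}

Thus, fewer than $s/2$ of the vertices $a_i$, $i\in I$, have $|\Phi^{22}(\{a_i\})|<k$, and the same is true for the vertices $b_i$. For some $i\in I$, both $\Phi^{22}(\{a_i\})$ and $\Phi^{22}(\{b_i\})$ therefore have size at least $k$. As $|B'\cup Z|\le5\beta M\le\xi k/30$, Lemma~\ref{diameter} joins these two sets by a path in $H[R\setminus Z]$ with length at most $\ell-44$. This gives an $a_i,b_i$-walk with length at most $\ell$ whose interior is non-empty and lies in $R\setminus Z$. Its edges contain the required path.
\end{proof}

\subsection{Constructing the host graph}\label{sec-host}
Take $\beta$ from Lemma~\ref{link}, let $K=\lceil64/\beta\rceil$, and let $C$ be a sufficiently large constant multiple of $K$. Let $\Gamma$ be given by Lemma~\ref{link}, and let
\[
B=V(\Gamma),\quad M=|B|=Ct^2,\quad m=\lceil Kt^{4/3}\rceil,\quad \Delta=\lceil m/t\rceil.
\]
Let $A$ be a set of $5t$ new vertices.

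\begin{prop}\label{attach}
There is a bipartite graph between $A$ and $B$ with the following properties.
\begin{enumerate}[label=\rm\textbf{P\arabic*}]
\item Each vertex in $B$ has at most $10t^{1/3}$ neighbours in $A$.\label{P1}
\item For each $R\subseteq B$ with $|R|=t$, all but at most $t/4$ vertices in $A$ have at least $t^{1/3}/2$ neighbours in $R$.\label{P2}
\item For each graph $F$ on $A$ with $m$ edges and maximum degree at most $\Delta$, all but at most $\beta M/16$ vertices in $B$ are adjacent to both ends of some edge of $F$.\label{P3}
\end{enumerate}
\end{prop}
\begin{proof}
Include each edge independently with probability $p=t^{-2/3}$. By Chernoff's bound, \ref{P1} fails with probability $o(1)$, and \ref{P2} fails with probability at most $M^t2^{5t}(e^{-t^{1/3}/8})^{t/4}=o(1)$.

For~\ref{P3}, fix $F$ and $x\in B$. The number of edges of $F$ inside the neighbourhood of $x$ has mean $\mu=mp^2\ge K$. As $\Delta p=o(1)$, its variance is at most $\mu+2m\Delta p^3\le2\mu$. By Chebyshev's inequality, it is zero with probability at most $2/K\le\beta/32$. These events are independent for different $x$, so $F$ violates~\ref{P3} with probability at most $e^{-\beta M/96}$. There are at most $(5t)^{2m}=e^{o(M)}$ choices for $F$.
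\end{proof}

Divide $B$ into $M/(Kt)$ \emph{groups} with size $Kt$. For each group, add $\lfloor t^{1/3}/10\rfloor$ new vertices, its \emph{relays}, and join them to every vertex in the group. Let $S$ be the set of all relays. Let $G$ consist of these edges, the graph $\Gamma$, and the graph from Proposition~\ref{attach}. Then $e(G)\le12t^{1/3}M=12Ct^{7/3}$.

\subsection{Constructing the subdivision}\label{sec-find}
\begin{proof}[Proof of Lemma~\ref{two}]
Colour the edges of $G$ red and blue. Take $B'$ from Lemma~\ref{link}, and assume that the colour given there is blue. Choose a maximal collection of vertex-disjoint blue stars, each with its centre in $A\cup S$ and with $t-1$ leaves in $B'$. If there are at least $t$ stars, then take $t$ of them and pair up their leaves so that there is one pair for each two stars. Linking these pairs in $\Gamma$ gives a blue $K_t$-subdivision.

Assume then that there are fewer than $t$ stars, and delete their vertices. Let $A'$ and $S'$ be what remains of $A$ and $S$. Each vertex in $A'\cup S'$ has fewer than $t$ blue neighbours in what remains of $B'$. Delete from $B'$ also the blue neighbours of $A'$. We have deleted at most $6t^2$ vertices from $B'$ in total, so, as $C$ is large, the rest contains disjoint sets $Y$ and $Y'$ which each have size at least $\beta M/4$. Every edge between $A'$ and $Y\cup Y'$ is red. We will use $Y$ for paths with length $2$, and $Y'$ for paths through relays.

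Call a pair of vertices in $A'$ \emph{bad} if they have fewer than $50t^{2/3}$ common neighbours in $Y$.

\begin{claim}\label{claim-bad}
There is a set $A''\subseteq A'$ with $|A''|\ge2t$ which contains fewer than $m$ bad pairs.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim-bad}]
Let $F$ be a maximal graph of bad pairs with maximum degree at most $\Delta$. Suppose that $e(F)\ge m$, and apply~\ref{P3} to $m$ of its edges. At least $\beta M/8$ vertices in $Y$ are then a common neighbour of one of these $m$ pairs. Hence $\beta Ct^2/8\le50t^{2/3}m\le100Kt^2$, which is false as $C$ is large.

Thus $e(F)<m$, and at most $2m/\Delta\le2t$ vertices have degree $\Delta$ in $F$. Remove these from $A'$ to get $A''$, noting that $|A'|\ge4t$. By maximality, every bad pair in $A''$ is in $F$.
\end{proof}

Call a group \emph{rich} if it has at least $2t$ vertices in $Y'$. The other groups contain at most $2M/K\le\beta M/8$ vertices of $Y'$, so at least $\beta M/(8Kt)$ groups are rich. Let $S''$ be the set of their relays which lie in $S'$. As $C$ is large,
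\[
|S''|\ge\frac{\beta Ct}{8K}\lfloor t^{1/3}/10\rfloor-t\ge2m.
\]
For each $w\in S''$ we can fix a set $R_w\subseteq Y'$ of $t$ red neighbours of $w$. Say that $u\in A$ \emph{sees} $w$ if $u$ has at least $t^{1/3}/2$ neighbours in $R_w$. By~\ref{P2} and double counting, at most $t$ vertices in $A$ fail to see more than a quarter of $S''$. Choose a set $T\subseteq A''$ of $t$ other vertices. These will be the core vertices.

Any two vertices in $T$ see at least $|S''|/2\ge m$ relays in common. We can therefore assign to the bad pairs $uv$ in $T$ distinct relays $w\in S''$, each seen by both $u$ and $v$. For each bad pair in turn, choose distinct unused vertices $x,y\in R_w$ adjacent to $u$ and $v$ respectively, giving a red path $uxwyv$. This is possible because a group is used only by the paths through its own relays, so at most $t^{1/3}/5$ of its vertices are ever chosen.

Each other pair in $T$ has at least $50t^{2/3}$ common neighbours in $Y$. By~\ref{P1}, each vertex in $Y$ is a common neighbour of at most $50t^{2/3}$ pairs. By Hall's theorem, these pairs can be joined through distinct vertices of $Y$. This completes a red $K_t$-subdivision.
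\end{proof}

\section{Constructing subdivisions in a dense subgraph}\label{sec-many}
In this section, we prove Lemma~\ref{many}. The host graph is chosen so that, if a sparse graph $F$ on one side has many edges in every large set, then most neighbourhoods contain no large independent set of $F$ (see Section~\ref{sec-random}). This prevents the pairs with few common neighbours in a dense subgraph from being evenly spread, which leads to a large set with few such pairs (see Section~\ref{sec-decrement}). We take the core vertices and the relays from this set (see Section~\ref{sec-last}).

Throughout, $\delta$ is fixed, $t$ is large, and
\[
\gamma=1/\lceil10^5/\delta\rceil,\qquad J=\lceil\sqrt{\log t}\rceil,\qquad\La=\gamma^{-J}.
\]
Thus $\La$ is an integer, $e^{\sqrt{\log t}}\le\La=e^{O(\sqrt{\log t})}$, and $\La^J\ge t$. We also set
\[
N=\lceil\La^3t^{3/2}\rceil,\qquad M=\La^7t^2,\qquad p=1/t,\qquad\rho=t^{-1/2},\qquad n_0=\frac{\delta N}{8\La},
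\]
and fix disjoint sets $A$ and $B$ with $|A|=N$ and $|B|=M$.

\subsection{Constructing the host graph}\label{sec-random}
\begin{defn}
A graph $F$ on a set $W\subseteq A$ is \emph{spread} if $|W|\ge n_0$, $e(F)\le2\rho|W|^2$, and $e(F[X])\ge\rho|X|^2/(2\La)$ for every $X\subseteq W$ with $|X|\ge\gamma|W|$.
\end{defn}

\begin{prop}\label{random}
There is a bipartite graph $G$ between $A$ and $B$ with the following properties.
\begin{enumerate}[label=\rm\textbf{Q\arabic*}]
\item Each vertex in $A$ has degree between $pM/2$ and $2pM$, and each vertex in $B$ has degree at most $2pN$.\label{Q1}
\item If $W\subseteq A$ and $Y\subseteq B$ satisfy $|W|\ge n_0$ and $|Y|\le\delta M/32$, then $e_G(W,Y)\le\delta p|W|M/16$.\label{Q2}
\item If $F$ is a spread graph on $W$, then there are at most $\delta M/32$ vertices $x\in B$ for which $N_G(x)\cap W$ contains an independent set of $F$ with size $\lceil\delta p|W|/32\rceil$.\label{Q3}
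\end{enumerate}
\end{prop}
\begin{proof}
Include each edge independently with probability $p$. By Chernoff's bound, \ref{Q1} and~\ref{Q2} hold with probability $1-o(1)$. For~\ref{Q2} we use here that there are at most $4^M$ choices of $(W,Y)$ and that $pn_0\to\infty$.

For~\ref{Q3}, fix a spread graph $F$ on $W$, and let $n=|W|$ and $k=\lceil\delta pn/32\rceil=\Omega(\La^2\sqrt t)$. Lemma~\ref{kw} applies with $\sigma=\rho/\La$, $R=\lceil\gamma n\rceil$ and $a=\lceil\sigma^{-1}\log(1/\gamma)\rceil$. Note that $a=O(\La\sqrt t)=o(k)$ and $pn\le32k/\delta$. The probability that the neighbourhood of a given $x\in B$ contains an independent $k$-set of $F$ is therefore at most
\[
p^k\binom na\binom R{k-a}\le\Big(\frac{epn}a\Big)^a\Big(\frac{epR}{k-a}\Big)^{k-a}\le\Big(\frac{32ek}{\delta a}\Big)^a\Big(\frac{128e\gamma}\delta\Big)^{k-a}\le e^{o(k)}e^{-4(k-a)}\le e^{-k}.
\]
These events are independent for different $x$. Hence $F$ violates~\ref{Q3} with probability at most
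\[
2^Me^{-k\delta M/32}=\exp(-\Omega(\La^9t^{5/2})).
\]
The number of spread graphs is at most $2^N(N^2+1)^{2\rho N^2}=\exp(O(\La^6t^{5/2}\log t))$, so~\ref{Q3} holds with probability $1-o(1)$.
\end{proof}

Fix such a graph $G$. By~\ref{Q1}, $0<e(G)\le2pMN=t^{5/2}e^{O(\sqrt{\log t})}$.

\subsection{Constructing a set with few bad pairs}\label{sec-decrement}
Fix $G'\subseteq G$ with $e(G')\ge\delta e(G)$. Call a pair of vertices in $A$ \emph{bad} if they have fewer than $\La^3$ common neighbours in $G'$. For $W\subseteq A$, let $b(W)$ be the number of bad pairs in $W$ divided by $|W|^2$.

\begin{lemma}\label{decrement}
There is a set $U\subseteq A$ with $|U|\ge n_0$ and $b(U)\le\rho$.
\end{lemma}
\begin{proof}
Let $A_0$ be the set of vertices in $A$ with degree at least $\delta pM/4$ in $G'$. By~\ref{Q1},
\[
\delta pMN/2\le e(G')\le2pM|A_0|+\delta pMN/4,
\]
so $|A_0|\ge\delta N/8$.

\begin{claim}\label{claim-step}
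If $W\subseteq A_0$, $|W|\ge n_0$ and $b(W)>\rho$, then there is some $X\subseteq W$ with $|X|\ge\gamma|W|$ and $b(X)\le b(W)/\La$.
\end{claim}

Starting from $A_0$, apply this claim while the current set $W$ has $b(W)>\rho$. As $\gamma^J|A_0|\ge n_0$, the sets stay large enough for $J$ steps. As $\La^{-J}\le1/t\le\rho$, the process stops within $J$ steps, and it gives the required set $U$.

\begin{proof}[Proof of Claim~\ref{claim-step}]
Suppose there is no such $X$. Form a graph $F$ on $W$ by keeping each bad pair independently with probability $\rho/b(W)$. Then $e(F)$ has mean $\rho|W|^2$, and $e(F[X])$ has mean at least $\rho|X|^2/\La$ whenever $|X|\ge\gamma|W|$. There are at most $2^{|W|}$ such sets $X$, and $\rho|W|/\La\to\infty$. By Chernoff's bound, we can therefore choose $F$ to be spread.

Let $k=\lceil\delta p|W|/32\rceil\le\delta p|W|/16$, and let $Y\subseteq B$ be the set of exceptional vertices for $F$ in~\ref{Q3}. For each $x\in B\setminus Y$, the set $S_x=N_{G'}(x)\cap W$ spans at least $|S_x|-k$ edges of $F$, since deleting one end of each edge leaves an independent set. Using $W\subseteq A_0$ and~\ref{Q2}, we get
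\[
\sum_{x\in B\setminus Y}e(F[S_x])\ge e_{G'}(W,B)-e_G(W,Y)-kM\ge\Big(\frac14-\frac1{16}-\frac1{16}\Big)\delta p|W|M=\frac{\delta p|W|M}8.
\]
Each edge of $F$ is a bad pair, so this sum is at most $\La^3e(F)\le2\La^3\rho|W|^2$. Therefore
\[
\delta\La^7t=\delta pM\le16\La^3\rho N\le32\La^6t,
\]
which is false for large $t$.
\end{proof}
This completes the proof of the lemma.
\end{proof}

\subsection{Constructing the subdivision}\label{sec-last}
\begin{proof}[Proof of Lemma~\ref{many}]
We find a $K_t$-subdivision in $G'$. Take $U$ from Lemma~\ref{decrement}. Let $U'$ be the set of vertices in $U$ which are in at most $4\rho|U|$ bad pairs within $U$, so that $|U'|\ge|U|/2$. Let $T$ be a uniformly random subset of $U'$ with size $t$. Each vertex in $U'$ forms a bad pair with at most $8\sqrt t$ vertices of $T$ in expectation. By~\ref{Q1}, each vertex in $B$ has at most $2pNt/|U'|\le32\La/\delta$ neighbours in $T$ in expectation. By Chernoff's bound, and as $\La/\log t\to\infty$, we can fix $T$ so that
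\begin{enumerate}[label=\rm(\roman*)]
\item each vertex in $T$ is in at most $16\sqrt t$ bad pairs within $T$, and
\item each vertex in $B$ has at most $64\La/\delta$ $G$-neighbours in $T$.
\end{enumerate}

A \emph{list} for a pair which is not bad is a set of $\La^3$ of its common neighbours in $G'$. Fix a list $L(uv)$ for each pair $uv$ in $T$ which is not bad. Then, for each bad pair $uv$ in $T$ in turn, choose a relay $w\in U\setminus T$ under the following rules, and fix lists $L(uw)$ and $L(vw)$.
\begin{enumerate}[label=\textbf{R\arabic*}]
\item The vertex $w$ has not been chosen before, and neither $uw$ nor $vw$ is bad.\label{R1}
\item The vertex $w$ has no $G$-neighbour in any list $L(uw')$ or $L(vw')$ fixed for an earlier relay $w'$.\label{R2}
\end{enumerate}
By (i) and the choice of $U'$, \ref{R1} excludes at most $8t^{3/2}+8\rho|U|$ vertices. By (i) and~\ref{Q1}, \ref{R2} excludes at most $32\sqrt t\cdot\La^3\cdot2pN=O(\La^6t)$ vertices. As $|U|\ge\delta\La^2t^{3/2}/8$, both of these numbers and $|T|$ are $o(|U|)$, so a relay can always be chosen.

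By~\ref{R2}, for each $u\in T$ the lists $L(uw)$ with $w$ a relay are pairwise disjoint. A vertex in $B$ with $s$ neighbours in $T$ is therefore in at most $\binom s2+s\le s^2$ lists, and $s^2\le\La^3$ by (ii). By Hall's theorem, the lists have distinct representatives $x_{yz}\in L(yz)$. Join each pair $uv$ in $T$ which is not bad by the path $ux_{uv}v$, and each bad pair $uv$ with relay $w$ by the path $ux_{uw}wx_{vw}v$. These paths form a $K_t$-subdivision in $G'$.
\end{proof}

\section{Concluding remarks}\label{sec-conc}
We have determined $\hat r_2(TK_t)$ up to a constant factor, and the exponent of $\hat r_q(TK_t)$ for each $q\ge3$. We do not know whether $\hat r_3(TK_t)=O(t^{5/2})$. The loss in our upper bound comes mainly from the repeated use of Claim~\ref{claim-step}.

It would also be interesting to determine $\hat r_q(TH)$ for sparse graphs $H$. Lemma~\ref{lower} relies on vertices with high degree being scarce, so its method gives nothing when $H$ has bounded degree. For such graphs, the results in~\cite{DKN} give $\hat r_q(TH)=O(|H|\log|H|)$, and we do not know whether the logarithm is needed.

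\end{document}
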